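\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\h}{{\mathcal H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\rm E}}
\newcommand{\eps}{\varepsilon}

\title{On the Existence of Minimum Uncertainty States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Every non-commuting pair of bounded observables is shown to have states that reach the uncertainty bound to any given accuracy, with a commutator expectation bounded below independently of the dimension. This lower bound is optimal up to a constant in its exponent. For unbounded pairs obeying a self-adjointness condition, non-commutativity is necessary and sufficient for states of every accuracy to exist. Without the condition, there are pairs for which the constant $1/2$ in the uncertainty inequality can be replaced by an arbitrarily large one.
\end{abstract}

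Let $A$ and $B$ be self-adjoint operators on a Hilbert space $\h$ whose inner product $(\psi,\phi)$ is linear in $\phi$. We assume that the intersection $\D$ of their domains is dense, and call a unit vector $\psi\in\D$ a state. Put
\[
a=(\psi,A\psi),\qquad b=(\psi,B\psi),\qquad c=2\,{\rm Im}\,(A\psi,B\psi),
\]
and $\Delta A=\|(A-a)\psi\|$, $\Delta B=\|(B-b)\psi\|$. Wherever $[A,B]=iC$ is defined, $c=(\psi,C\psi)$. Robertson's inequality \cite{Rob} is
\begin{equation}\label{rob}
\Delta A\,\Delta B\ \ge\ \tfrac12|c|,
\end{equation}
and a state giving equality is a minimum uncertainty state (MUS). Equality with $c=0$ means only that $\psi$ is an eigenvector of $A$ or of $B$. We therefore call $\psi$ an $\eps$-MUS, for $\eps\ge0$, if
\[
c\ne0\qquad\mbox{and}\qquad \Delta A\,\Delta B\le\tfrac12\sqrt{1+\eps}\;|c| .
\]

When $c\ne0$, set $\lambda=-{\rm sgn}(c)\,\Delta A/\Delta B$ and $r=(A-a)\psi-i\lambda(B-b)\psi$. Expanding the norm gives the known identity (see, for example, \cite{OY})
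\[
\|r\|^2=2(\Delta A)^2\Big(1-\frac{|c|}{2\Delta A\,\Delta B}\Big).
\]
Hence an $\eps$-MUS satisfies
\begin{equation}\label{res}
\|r\|\le\sqrt\eps\,\Delta A .
\end{equation}
The condition $r=0$ is the criterion for a MUS given by Sharan \cite{Sha}. There are similar criteria for mixed states \cite{LN} and results for several observables \cite{Tri}. Recent work finds the best constants in (\ref{rob}) and related inequalities when the state is fixed and the observables vary \cite{KMY,KMOLC}.

These results do not say whether a \emph{given pair} has any state with $c\neq0$ at or near equality. For non-commuting matrices the answer is elementary. Some eigenvector of the non-normal matrix $A+iB$ is not an eigenvector of its adjoint, and it is a MUS with $c\ne0$. This argument gives no lower bound on $|c|$, and in infinite dimensions there may be no eigenvectors.

We prove four theorems on this question. For $\|A\|,\|B\|\le1$ and $\|C\|=\gamma$, Theorem 1 gives an $\eps$-MUS with $|c|\ge\exp(-25/\eps\gamma^2)$. Theorem 2 shows that, for small $\gamma$, only the number $25$ can be improved. Theorem 3 is an existence criterion for unbounded pairs, and Theorem 4 shows that its hypothesis cannot be dropped.

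The closest earlier work is in operator theory. A bounded $T$ is called $M$-hyponormal if $\|(T-t)^*\psi\|\le M\|(T-t)\psi\|$ for all $\psi$ and all complex $t$. If both $T$ and $T^*$ have this property, then $T$ is normal; see \cite{Rad,SW,MRT}, the last of which also has an asymptotic Fuglede--Putnam theorem. By (\ref{XX}) below, this already implies the bounded case of Theorem 3. The unbounded Fuglede--Putnam theorem of \cite{PSR} assumes that one of its two operators is subnormal. To my knowledge the rate in Theorems 1 and 2, the unbounded case of Theorem 3, and Theorem 4 are new.

For $t=\alpha+i\beta$ and any $\psi\in\D$, write
\[
X_t=A+iB-t,\qquad S_t(\psi)=\|(A-\alpha)\psi\|^2+\|(B-\beta)\psi\|^2 .
\]
With $c(\psi)=2\,{\rm Im}\,(A\psi,B\psi)$ we have
\begin{equation}\label{XX}
\|X_t\psi\|^2=S_t(\psi)-c(\psi),\qquad \|X_t^*\psi\|^2=S_t(\psi)+c(\psi).
\end{equation}
In a state, $S_t(\psi)\ge(\Delta A)^2+(\Delta B)^2$. Throughout, $\kappa=(1+\eps)^{-1/2}$.

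\bigskip
We begin with bounded observables. Let $\|A\|,\|B\|\le1$, $\gamma=\|C\|>0$ and $0<\eps\le1/4$, and put
\[
\eta_0=\tfrac17\exp(-25/\eps\gamma^2).
\]
Suppose that every state obeys
\begin{equation}\label{hyp}
\sqrt{1+\eps}\;|c|\le(\Delta A)^2+(\Delta B)^2+\eta_0 .
\end{equation}
We will bound one integral from above and from below, and find that the bounds conflict. For $\eta>0$ and $X=X_t$, define
\[
H=(A-\alpha)^2+(B-\beta)^2+\eta,
\]
\[
P=(X^*X+\eta)^{-1}=(H-C)^{-1},\qquad Q=(XX^*+\eta)^{-1}=(H+C)^{-1}.
\]
Let $\Omega$ be the square $|\alpha|,|\beta|\le2$.

For the upper bound take $\eta=\eta_0$. By (\ref{hyp}), $\pm C\le\kappa H$, so $K=H^{-1/2}CH^{-1/2}$ has norm at most $\kappa$. Since $\kappa^2/(1-\kappa^2)=1/\eps$,
\[
C(P+Q)C=H^{1/2}\,\frac{2K^2}{1-K^2}\,H^{1/2}\le\frac2\eps\,H .
\]
For a unit vector $\phi$, the terms of $(\phi,H\phi)$ linear in $\alpha,\beta$ integrate to zero over $\Omega$. Its integral is thus at most $16(2+\frac17)+\frac{128}3<77$, and
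\begin{equation}\label{upper}
\int_\Omega\big(C\phi,(P+Q)C\phi\big)\,d\alpha\,d\beta\le\frac{154}\eps\qquad(\eta=\eta_0).
\end{equation}

For the lower bound we use the standard regularized resolvent $G=X^*Q=PX^*$. Let $\bar\partial=\frac12(\partial_\alpha+i\partial_\beta)$. Then $\bar\partial X=0$, $\bar\partial X^*=-1$ and $\bar\partial Q=QXQ$, so that
\[
\bar\partial G=-Q+PX^*XQ=-\eta PQ .
\]
On the boundary of $\Omega$ and outside it, $|(\psi,X\psi)|\ge\|\psi\|^2$ for all $\psi$. There $X$ is invertible, $\|X^{-1}\|\le1$, $\|Q\|\le1$, and $G=X^{-1}-\eta X^{-1}Q$. In particular the boundary encloses the spectrum of $A+iB$, and $\oint X^{-1}dt=-2\pi i$. Green's formula gives
\[
\int_\Omega\eta PQ\,d\alpha\,d\beta=-\frac1{2i}\oint G\,dt=\pi+\frac{\eta}{2i}\oint X^{-1}Q\,dt .
\]
The perimeter is $16$, so the last term has norm at most $8\eta$. For any vector $u$,
\[
-\frac{d}{d\eta}\big(u,(P+Q)u\big)=\|Pu\|^2+\|Qu\|^2\ge2\,{\rm Re}\,(u,PQu),
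\]
and therefore
\[
-\frac{d}{d\eta}\int_\Omega\big(u,(P+Q)u\big)\,d\alpha\,d\beta\ge2\Big(\frac\pi\eta-8\Big)\|u\|^2 .
\]
Integrate from $\eta_0$ to $\pi/8$ and discard the non-negative value at $\pi/8$. As $7\pi>8e$, we find at $\eta=\eta_0$ that
\begin{equation}\label{lower}
\int_\Omega\big(u,(P+Q)u\big)\,d\alpha\,d\beta\ge2\pi\|u\|^2\log\frac{\pi}{8e\eta_0}
\ge\frac{50\pi}{\eps\gamma^2}\,\|u\|^2 .
\end{equation}
Put $u=C\phi$ and take the supremum over unit vectors $\phi$. Then (\ref{upper}) and (\ref{lower}) give $50\pi\le154$, which is false.

So some state violates (\ref{hyp}). In that state
\[
|c|\le2\Delta A\,\Delta B\le(\Delta A)^2+(\Delta B)^2<\sqrt{1+\eps}\;|c|-\eta_0 .
\]
It is an $\eps$-MUS, and $\sqrt{1+\eps}-1\le\eps/2$ gives both $|c|>2\eta_0/\eps\ge8\eta_0$ and $(\Delta A-\Delta B)^2\le\eps|c|/2$. This establishes our first result.

\begin{quote}
{\bf Theorem 1.} {\em Let $\|A\|,\|B\|\le1$ and $\gamma=\|[A,B]\|>0$, on a Hilbert space of any dimension. For every $0<\eps\le1/4$ there is an $\eps$-MUS with}
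\[
|c|\ge\exp\Big(-\frac{25}{\eps\gamma^2}\Big),\qquad(\Delta A-\Delta B)^2\le\eps\,\Delta A\,\Delta B .
\]
\end{quote}

By rescaling $A$ and $B$, the theorem applies to every non-commuting bounded pair, and $\Delta A/\Delta B$ can be made to approach any prescribed positive number as $\eps\to0$.

\bigskip
Next we show that the exponential is unavoidable, using a rank-one perturbation of Friedrichs type. Let $x$ be uniformly distributed on $[-1,1]$. Let $y$ be independent of $x$, with the semicircle density $\frac8\pi\sqrt{1/4-y^2}$ on $[-\frac12,\frac12]$. Write $\E$ for the joint average and $\E_y$ for the average over $y$. On the $L^2$ space of this probability measure, put
\[
A\psi=x\psi,\qquad B\psi=y\psi+g\,\E\psi,\qquad g=\sqrt3\,\gamma ,
\]
where $0<\gamma\le1/60$, so that $g<1/32$. Both operators have norm at most one. The commutator is $[A,B]\psi=g\big(x\,\E\psi-\E(x\psi)\big)$. Since $1$ and $\sqrt3\,x$ are orthonormal, its norm is $\gamma$.

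For non-real $z$, the Cauchy transform of the semicircle law is
\[
\E_y\frac1{z-y}=\frac2{z+\sqrt{z^2-1/4}},
\]
with the branch for which the denominator has modulus at least $1/2$. Its modulus and its imaginary part therefore give
\begin{equation}\label{semi}
\Big|\E_y\frac1{z-y}\Big|\le4,\qquad\E_y\frac1{|z-y|^2}\le\frac4{|{\rm Im}\,z|} .
\end{equation}

Let $\psi$ be any $\eps$-MUS with $0<\eps\le1/4$, and take $\lambda$ and $r$ as in (\ref{res}). Put $m=\E\psi$ and $\zeta=(x-a)-i\lambda(y-b)$. The definition of $r$ says that
\begin{equation}\label{solve}
\psi=\frac{r+i\lambda gm}{\zeta}.
\end{equation}
We have $\zeta=i\lambda(z-y)$ with $z=b-i(x-a)/\lambda$, so for $x\neq a$ the bounds (\ref{semi}) become
\begin{equation}\label{zeta}
\Big|\E_y\frac1\zeta\Big|\le\frac4{|\lambda|},\qquad\E_y\frac1{|\zeta|^2}\le\frac4{|\lambda|\,|x-a|} .
\end{equation}
Multiply (\ref{solve}) by $x-a$ and take norms. Using $|x-a|\le|\zeta|$, $\E|x-a|\le1$ and (\ref{zeta}), we get
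\[
\Delta A\le\|r\|+2g|m|\sqrt{|\lambda|}.
\]
By (\ref{res}), $\|r\|\le\frac12\Delta A$, and hence $\Delta A\le4g|m|\sqrt{|\lambda|}$. It follows that
\begin{equation}\label{rc}
\|r\|\le4g|m|\sqrt{\eps|\lambda|},\qquad|c|\le\frac{2(\Delta A)^2}{|\lambda|}\le32g^2|m|^2 .
\end{equation}

It remains to bound $m$. Let $s=2\exp(-1/500\eps\gamma^2)$, and split the average $\E\psi$ into the strip $|x-a|<s$ and its complement. The strip has probability at most $s$, so it contributes at most $\sqrt s$. On the complement use (\ref{solve}). By (\ref{zeta}), the integral of $|\zeta|^{-2}$ over the complement is at most $4|\lambda|^{-1}\log(2/s)$. The Schwarz inequality and (\ref{rc}) then bound the contribution of $r/\zeta$ by
\[
8g|m|\sqrt{\eps\log(2/s)}=8\sqrt{3/500}\;|m|\le\tfrac58|m| .
\]
By the first bound in (\ref{zeta}), the term $i\lambda gm/\zeta$ contributes at most $4g|m|\le\frac18|m|$. Thus $|m|\le\sqrt s+\frac34|m|$, that is, $|m|\le4\sqrt s$. Now (\ref{rc}) gives $|c|\le512g^2s\le s/2$.

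A MUS with $c\ne0$ would be an $\eps$-MUS for every $\eps$, which this bound excludes. A MUS with $c=0$ would be an eigenvector of $A$ or $B$, and $A$ has none. If $B\psi=b\psi$, then $\psi=gm/(b-y)$, so $m\ne0$ and $1/(b-y)$ is integrable. Averaging gives $1=g\,\E(b-y)^{-1}$, whereas (\ref{semi}) and dominated convergence bound the right side by $4g<1$. We have arrived at the following.

\begin{quote}
{\bf Theorem 2.} {\em For each $0<\gamma\le1/60$ there is a pair with $\|A\|,\|B\|\le1$ and $\|[A,B]\|=\gamma$ which has no MUS at all, and for which every $\eps$-MUS with $0<\eps\le1/4$ has}
\[
|c|\le\exp\Big(-\frac1{500\,\eps\gamma^2}\Big).
\]
\end{quote}

The same obstruction occurs for matrices. Compress this pair to the functions that are constant on the squares of a grid of mesh $1/n$. The quantities $\Delta A$, $\Delta B$ and $c$ change by $O(1/n)$, uniformly over states in that subspace, and the norm of the commutator tends to $\gamma$. So for $0<\eps<1/4$ the bound of Theorem 2 holds for these matrices up to an error that vanishes as $n\to\infty$. In particular, they have exact MUS with $c\neq0$, but the largest $|c|$ among them tends to zero. Theorem 1 therefore has no analogue at $\eps=0$, even for matrices.

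\bigskip
We turn to unbounded observables, which are said to commute if their spectral projections do. Call the pair \emph{regular} if, after multiplying $B$ by a suitable positive constant, the operator
\[
\begin{pmatrix}0&A+iB\\A-iB&0\end{pmatrix}
\]
is essentially self-adjoint on $\D\oplus\D$. Equivalently, the adjoint of $A+iB$ is the closure of $A-iB$, both taken on $\D$. The rescaling does not affect which states are $\eps$-MUS, and we suppose that it has been made.

Two large classes of pairs are regular. If the domain of one observable contains that of the other, regularity follows from the closed graph and Kato--Rellich theorems. This includes every pair with one bounded member.

The second class consists of any two generators of a strongly continuous unitary representation of a Lie group. Let $N=1+\sum_jY_j^2$, where the $Y_j$ are the self-adjoint generators for a basis of the Lie algebra. The smooth vectors are a core for $N$ \cite{Nel}. Nelson's commutator theorem \cite[Theorem X.37]{RS} says that an operator $Z$, symmetric on such a core, is essentially self-adjoint if $\|Z\psi\|\le M\|N\psi\|$ and $|{\rm Im}\,(Z\psi,N\psi)|\le M(\psi,N\psi)$ there, for some constant $M$. Both bounds hold for the matrix above, since its entries are linear in the $Y_j$ and their commutators with $N$ are quadratic.

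Let the pair be regular, and suppose that for some $\eps>0$ it has no $\eps$-MUS. Then $|c(\psi)|\le\kappa S_t(\psi)$ for all $\psi\in\D$ and all $t$. We will show that $c$ vanishes identically. The holomorphy step below adapts the method of Stampfli and Wadhwa \cite{SW} for bounded operators.

By (\ref{XX}), both $\|X_t\psi\|^2$ and $\|X_t^*\psi\|^2$ lie between $(1-\kappa)S_t(\psi)$ and $2S_t(\psi)$ on $\D$. Since $A$ and $B$ are closed, so are $A\pm iB$ on $\D$. Regularity now shows that $X_t$ and $X_t^*$ both have domain exactly $\D$ and are adjoint to each other. They have the same kernel $N_t$, so both have range dense in $N_t^\perp$.

The form
\[
c(\psi,\phi)=-i\big[(A\psi,B\phi)-(B\psi,A\phi)\big]
\]
has diagonal $c(\psi)$ and is unchanged when real constants are subtracted from $A$ and $B$. Hence $|c(\psi,\phi)|^2\le S_t(\psi)S_t(\phi)$. Fix $\phi\in\D$. By the Riesz theorem, for each $t$ there is a unique $f(t)\in N_t^\perp$ such that
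\begin{equation}\label{f}
c(\psi,\phi)=\big(X_t^*\psi,f(t)\big)\quad\mbox{for all }\psi\in\D,\qquad\|f(t)\|\le M(1+|t|),
\end{equation}
with $M$ independent of $t$. Comparing (\ref{f}) at two points $s$ and $t$ gives
\begin{equation}\label{weak}
\big(X_t^*\psi,f(t)-f(s)\big)=(t-s)\big(\psi,f(s)\big).
\end{equation}
Because the adjoint of $X_t^*$ is $X_t$, we conclude that $f(t)-f(s)\in\D$ and
\begin{equation}\label{strong}
X_t\big(f(t)-f(s)\big)=(t-s)f(s).
\end{equation}
In particular $f(s)\in N_t^\perp$ for all $s$ and $t$. As $f$ is locally bounded and the vectors $X_t^*\psi$ are dense in $N_t^\perp$, equation (\ref{weak}) shows that $f$ is weakly continuous.

Fix $s$ and consider the continuous function $\Phi(t)=(f(s),f(t))$. For $t\ne s$, (\ref{strong}) gives $f(s)=X_th$ with $h\in\D$. So for $\psi\in\D$,
\[
|(f(s),\psi)|=|(h,X_t^*\psi)|\le\sqrt{2/(1-\kappa)}\;\|h\|\,\|X_t\psi\| .
\]
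Thus there is a vector $k$, depending on $s$ and $t$, with $(f(s),\psi)=(k,X_t\psi)$ on $\D$. Choosing $\psi=f(t)-f(t')$ and using (\ref{strong}), we get
\[
\Phi(t)-\Phi(t')=(t-t')\big(k,f(t')\big).
\]
Letting $t'\to t$ shows that $\Phi$ is complex differentiable at every $t\ne s$. Being continuous at $s$, it is entire. By (\ref{f}) and Liouville's theorem it is a polynomial of degree at most one.

Put $v=f(1)-f(0)$. The vector $f(t)-f(0)-tv$ is then orthogonal to every $f(s)$ and lies in their span, so it is zero. Equation (\ref{strong}) now reads $X_tv=f(0)+sv$ for all $s\ne t$. Varying $s$ gives $v=0$, and then $f(0)=0$. By (\ref{f}), $c(\psi,\phi)=0$ for all $\psi,\phi\in\D$.

By (\ref{XX}), the closed operator $A+iB$ is therefore normal. Its real and imaginary parts are essentially self-adjoint on $\D$ and agree there with $A$ and $B$, so $A$ and $B$ commute. Conversely, commuting observables have $c=0$ in every state, by their joint spectral representation. This gives the existence criterion.

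\begin{quote}
{\bf Theorem 3.} {\em A regular pair $A,B$ has an $\eps$-MUS for every $\eps>0$ if and only if $A$ and $B$ do not commute. Thus, for each non-commuting regular pair separately, the constant $1/2$ in (\ref{rob}) is the best possible.}
\end{quote}

\bigskip
Our last example shows that self-adjointness of $A$ and $B$ alone is not enough. It consists of the two kinetic momenta of a charged particle in a plane pierced by an Aharonov--Bohm half flux, with a weak magnetic field added. The construction is related to Nelson's example \cite[Section VIII.5]{RS}. The estimate is an anisotropic version of the magnetic Hardy inequality of Laptev and Weidl \cite{LW}; see \cite{FK} for Hardy inequalities for Pauli operators.

Choose a smooth function $w$ with $w(x)=0$ for $x\le1/4$, $w(x)=1$ for $x\ge1$, and $0\le w'\le2$. For $0<g\le1$, let $\theta(x,y)=\pi+g\,w(x)w(y)$ in the quadrant $x,y>0$, and $\theta=0$ elsewhere. On $L^2(\mathbb R^2)$ define the self-adjoint operators
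\[
A=-i\partial_x,\qquad B=e^{i\theta}(-i\partial_y)e^{-i\theta}.
\]
Off the half-line $L=\{x\ge0,\ y=0\}$, $B$ acts as $-i\partial_y-g\,w(x)w'(y)$. Functions in its domain change sign across $L$.

Let $\D_0$ consist of the functions of compact support in $\mathbb R^2\setminus\{0\}$ that are smooth off $L$, and become smooth across $L$ when their sign is reversed on one side. This space is invariant under $A$ and $B$. It is a core for each of them, since it contains $C_c^\infty(\{y\ne0\})$ and $e^{i\theta}C_c^\infty(\{x\ne0\})$. On $\D_0$ we have $[A,B]=iC$, where
\[
C=g\,w'(x)w'(y).
\]
This function is not identically zero, is supported in $[0,1]^2$, and satisfies $0\le C\le4g$.

Take $\psi\in\D$ and put $u=A\psi$, $v=B\psi$ and $\chi=e^{-i\theta}\psi$. Then $\psi$ is absolutely continuous on almost every horizontal line, with $|\partial_x\psi|=|u|$. Likewise $\chi$ is absolutely continuous on almost every vertical line, with $|\partial_y\chi|=|v|$. For $x,y>0$, consider the rectangle with corners $(\pm x,\pm y)$. Let $J$ be the integral of $|u|$ over its horizontal sides plus that of $|v|$ over its vertical sides.

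We have $\chi=\psi$ at the three corners other than $(x,y)$. Going once around the rectangle gives, for almost all $x,y>0$,
\[
|1-e^{-i\theta(x,y)}|\;|\psi(x,y)|\le J .
\]
The first factor exceeds one. So $|\psi|\le J$ at $(x,y)$, and $|\psi|\le2J$ at the other three corners. Now square, apply the Schwarz inequality to the four terms of $J$, and integrate over $0<x<\ell$, $0<y<h$. For $R=[-\ell,\ell]\times[-h,h]$ this yields
\begin{equation}\label{hardy}
\int_R|\psi|^2\le104\Big(\ell^2\int_R|u|^2+h^2\int_R|v|^2\Big).
\end{equation}

We first use (\ref{hardy}) to identify $c$ on all of $\D$. With $h=\ell\to0$ it gives $\int_R|\psi|^2=o(\ell^2)$. Hence $\psi$ can be cut off smoothly at distance $\ell$ from the origin, with an error tending to zero in the graph norms of both $A$ and $B$. It can be cut off at infinity in the usual way. Away from the origin, $\psi$ is locally in the Sobolev space $H^1$, after the change of sign near $L$. A partition of unity and mollification then approximate $\psi$ by elements of $\D_0$ in both graph norms. Consequently $c=\int C|\psi|^2$ for every state.

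Next let $I$ be the integral of $|\psi|^2$ over $[0,1]^2$, and let $\ell\ge1$. For $0\le x\le1$ and $0\le x'\le\ell$,
\[
|\psi(x,y)|^2\le2|\psi(x',y)|^2+2\ell\int_{\mathbb R}|u(\xi,y)|^2\,d\xi .
\]
Average over $x'$, integrate over $[0,1]^2$, and apply (\ref{hardy}) with $h=1$. The result is
\[
I\le210\big(\ell\,\|u\|^2+\ell^{-1}\|v\|^2\big).
\]
The same argument for $\chi$, with the directions interchanged, gives this inequality for $0<\ell\le1$. Minimizing over $\ell$, we get $I\le420\|u\|\,\|v\|$.

Finally, replacing $\psi$ by $e^{-i(ax+by)}\psi$ leaves $I$ unchanged and turns $\|u\|$ and $\|v\|$ into $\Delta A$ and $\Delta B$. Every state therefore satisfies
\[
0\le c\le4gI\le1680\,g\,\Delta A\,\Delta B .
\]
Since $g$ can be as small as we please, the last result follows.

\begin{quote}
{\bf Theorem 4.} {\em For every $M>0$ there are self-adjoint operators $A,B$, with a common invariant core on which their commutator is bounded and non-zero, such that}
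\[
\Delta A\,\Delta B\ge M\,|c|
\]
{\em in every state in which both uncertainties are finite.}
\end{quote}

The proofs of Theorems 2 and 4 apply unchanged when $\psi$ takes values in an auxiliary Hilbert space. By purification, their bounds also hold for mixed states. We have not determined the best constant in the exponent, which lies between $1/500$ and $25$ in the range of Theorem 2, and Theorem 3 gives no rate for unbounded pairs.

\renewcommand{\refname}{\normalsize\centerline{\bf References}}
\begin{thebibliography}{99}
\small
\bibitem{Rob} H. P. Robertson, The uncertainty principle, Phys. Rev. {\bf 34} (1929) 163--164.
\bibitem{OY} T. Ozawa and K. Yuasa, Uncertainty relations in the framework of equalities, arXiv:1606.02937.
\bibitem{Sha} P. Sharan, On minimum uncertainty states, arXiv preprint, August 2011.
\bibitem{LN} C.-K. Li and M. Nakahara, Unified derivation of uncertainty relations and their saturation conditions, arXiv:2302.06002.
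\bibitem{Tri} D. A. Trifonov, Robertson intelligent states, arXiv:quant-ph/9701018.
\bibitem{KMY} G. Kimura, A. Mayumi and H. Yamashita, Tight generalization of Robertson-type uncertainty relations, arXiv:2505.19861.
\bibitem{KMOLC} G. Kimura, A. Mayumi, H. Ohno, J. Lee and D. Chru\'sci\'nski, Beyond Robertson--Schr\"odinger: a general uncertainty relation unveiling hidden noncommutative trade-offs, arXiv:2504.20404.
\bibitem{Rad} M. Radjabalipour, On majorization and normality of operators, Proc. Amer. Math. Soc. {\bf 62} (1977) 105--110.
\bibitem{SW} J. G. Stampfli and B. L. Wadhwa, On dominant operators, Monatsh. Math. {\bf 84} (1977) 143--153.
\bibitem{MRT} R. L. Moore, D. D. Rogers and T. T. Trent, A note on intertwining $M$-hyponormal operators, Proc. Amer. Math. Soc. {\bf 83} (1981) 514--516.
\bibitem{PSR} T. Prasad, E. Shine Lal and P. Ramya, Asymmetric Fuglede--Putnam theorem for unbounded $M$-hyponormal operators, arXiv:2203.10246.
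\bibitem{Nel} E. Nelson, Analytic vectors, Ann. of Math. {\bf 70} (1959) 572--615.
\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics}, Vols. I and II, Academic Press, 1972 and 1975.
\bibitem{LW} A. Laptev and T. Weidl, Hardy inequalities for magnetic Dirichlet forms, Oper. Theory Adv. Appl. {\bf 108} (1999) 299--305.
\bibitem{FK} L. Fanelli and H. Kova\v r\'{\i}k, Quantitative Hardy inequality for magnetic Hamiltonians, arXiv:2401.09963.
\end{thebibliography}
\end{document}
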